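\documentclass[11pt]{elsarticle}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}

\newcommand{\eop}{\hfill$\Box$}
\newcommand{\textdef}{\textit}
\newcommand{\psn}{{\rm psn}}

\begin{document}
\begin{frontmatter}
\title{On zigzags and the path separation number of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The {\it path separation number} $\psn(G)$ of a graph $G$ is the least size of a family of paths in which, for all distinct edges $e$ and $f$, some member contains $e$ and avoids $f$. We prove that $\psn(G)\le 3.3n$ for every graph on $n$ vertices, and that $\psn(G)\le 2n$ if $G$ is bipartite. The best previous general bound was $7.75n$. Our proofs place the vertices on a circle and use the zigzag paths of the resulting drawing.
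\end{abstract}

\begin{keyword}
path separation \sep path covering \sep convex geometric graphs \sep probabilistic method \sep \MSC[2020]{05C38, 05C70, 05D40}
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

The study of separating systems began with R\'enyi~\cite{R}. Katona asked how small such a system can be when the objects to be told apart are the edges of a graph and the available sets are its paths.

All graphs here are finite and simple. A family of paths in $G$ is a \textdef{path separator} if, for every ordered pair $(e,f)$ of distinct edges, one of the paths contains $e$ but not $f$. The minimum size of a path separator is the \textdef{path separation number} $\psn(G)$, also known as the strong separation number. We write $N(x)$ for the neighborhood and $d(x)$ for the degree of a vertex $x$, and $\delta(G)$ for the minimum degree.

Balogh, Csaba, Martin and Pluh\'ar~\cite{BCMP} proved that $\psn(G)=O(n\log n)$ for graphs on $n$ vertices and conjectured a linear bound. Falgas-Ravry, Kittipassorn, Kor\'andi, Letzter and Narayanan~\cite{FKKLN} independently made this conjecture for a weaker notion of separation. Letzter~\cite{Le} obtained $O(n\log^* n)$, and Bonamy, Botler, Dross, Naia and Skokan~\cite{BBDNS} settled the conjecture with the bound $19n$. Their argument, which rests on P\'osa rotations, was refined to give $10n$ by Liu, Xu and Yang~\cite{LXY} and $7.75n$ by Cranston, Noyman and Yu~\cite{CNY}.

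More is known for special graphs. Fernandes, Mota and Sanhueza-Matamala~\cite{FMS} showed that $\psn(K_n)=(1+o(1))n$, and Kontogeorgiou and Stein~\cite{KS} that $\psn(K_n)\le n+9$. Fernandes, Hoppen, Kontogeorgiou, Mota and Peng~\cite{FHKMP} proved that $n$ paths suffice for $2$-degenerate graphs.

Our main result reduces the general bound by more than half. Its proof uses no rotations.

\begin{thm}\label{thm:main}
If $G$ is a graph on $n$ vertices, then $\psn(G)\le 3.3n$.
\end{thm}

Disjoint copies of $K_4$ require $5n/4$ paths (see~\cite{FHKMP}), so the best possible constant lies between $1.25$ and $3.3$. For bipartite graphs our method gives an explicit and smaller separator.

\begin{thm}\label{thm:bipartite}
If $G$ is a bipartite graph on $n$ vertices, then $\psn(G)\le 2n$.
\end{thm}

We do not claim that Theorem~\ref{thm:bipartite} is sharp. A lower bound close to $2n$ is stated in~\cite{BCMP} for unbalanced complete bipartite graphs, but it is not valid: by~\cite{FHKMP}, $\psn(K_{a,b})=b$ whenever $a<b/2$.

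Both proofs start from the fact that each placement of the vertices on a circle yields $n$ zigzag paths covering every edge exactly twice. Two placements separate the edges of a bipartite graph. For general graphs we reduce to $\delta(G)\ge7$ and take three random placements. The main work is to show that on average they leave at most $0.3n$ pairs of edges unseparated.

Three ingredients come from earlier work. Zigzags and the greedy rule for extending them go back to Perles; see F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete~\cite[Section~2]{FJKMV}. Combining a few independent random path systems and then repairing the remaining pairs is the approach taken for $K_n$ in~\cite{BCMP}. Our treatment of vertices of small degree adapts the induction of~\cite{FHKMP}. We prove everything that we use.

It is suggested in~\cite{FHKMP} that $(1+o(1))n$ paths may suffice for all connected graphs. Theorem~\ref{thm:bipartite} points to a nearer goal.

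\begin{conjecture}\label{conj:two}
Every graph $G$ on $n$ vertices has $\psn(G)\le 2n$.
\end{conjecture}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

\noindent\textbf{Zigzags and twins.} A \textdef{placement} of $G$ puts the vertices at distinct points of a circle of length $1$ and draws the edges as chords. In a \textdef{random placement} the points are independent and uniform, and we ignore the null event that two coincide.

The \textdef{sides} of an edge $ab$ are the two open arcs with ends $a$ and $b$. A \textdef{flag} is an ordered triple $(a,b,I)$, where $ab$ is an edge and $I$ is one of its sides. Its \textdef{reverse} is $(b,a,I^*)$, where $I^*$ is the other side. Suppose that $b$ has a neighbor in $I$, and let $c$ be the first one met when $I$ is traversed from $a$. Then the \textdef{successor} of $(a,b,I)$ is $(b,c,J)$, where $J$ is the side of $bc$ contained in $I$. If $b$ has no neighbor in $I$, there is no successor.

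A \textdef{chain} is a maximal sequence of flags $(a_0,a_1,I_1),(a_1,a_2,I_2),\ldots$ in which each flag is followed by its successor. We say that it \textdef{spells} $a_0a_1a_2\ldots$\,.

\begin{lem}\label{lem:zigzag}
Fix a placement of a graph with $n$ vertices, none of them isolated. Every flag lies in exactly one chain, and every chain spells a path in which no two edges cross. Reversal groups the chains into $n$ pairs, which give a multiset of $n$ undirected paths, called zigzags. Moreover:
\begin{itemize}
\item[(a)] Every vertex is an end of exactly two zigzags.
\item[(b)] Every edge $uv$ lies in exactly two zigzags. For either side $I$ of $uv$, they are spelled by the chains through $(v,u,I)$ and $(u,v,I)$.
\item[(c)] Distinct edges that lie in the same two zigzags have no common vertex.
\end{itemize}
\end{lem}

Thus the zigzags form a perfect path double cover. The existence of such covers was proved by Li~\cite{Li}, but we need this particular one.

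Distinct edges are \textdef{twins} if they lie in the same two zigzags. Let $p(e,f)$ be the probability that $e$ and $f$ are twins in a random placement.

Let $e=uv$ and let $I$ be a side of $e$. The twins of $e$ with ends in $I$ are pairwise disjoint and lie on one chain, so they are nested. We may therefore write them as $x_1y_1,\ldots,x_ry_r$ in such a way that
$$ u=x_0,\ x_1,\ \ldots,\ x_r,\ y_r,\ \ldots,\ y_1,\ y_0=v $$
is their order along $I$. For $f=x_iy_i$ with $i\ge1$, let $\rho(e,f,x_i)$ be the distance along $I$ from $x_{i-1}$ to $x_i$, and let $\rho(e,f,y_i)$ be that from $y_{i-1}$ to $y_i$. We do this for both sides of $e$, and we set $\rho(e,f,\cdot)=0$ when $f$ is not a twin of $e$. The arcs being measured do not overlap, so for every edge $e$,
\begin{equation}\label{eq:budget}
\sum_{f=xy\in E(G)}\bigl(\rho(e,f,x)+\rho(e,f,y)\bigr)\le 1 .
\end{equation}

Our key estimate says that an edge which is likely to be a twin of $e$ makes a large expected contribution to this sum.

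\begin{lem}\label{lem:key}
Let $\delta(G)\ge 7$, and let $e$ and $f=xy$ be distinct edges. In a random placement,
$$ \E\,\rho(e,f,y)\ge \frac{5}{12}\,d(x)\,p(e,f)^3 . $$
\end{lem}

The two lemmas are proved in Sections~\ref{sec:zigzag} and~\ref{sec:key}. We now deduce the theorem from them.

We allow paths with a single vertex, and regard such a path as having two ends at that vertex. Call a multiset of paths in $G$ \textdef{good} if
\begin{itemize}
\item[(i)] each edge lies in at least two members, and no other edge lies in all of the members containing it;
\item[(ii)] there are at least two ends of members at each vertex.
\end{itemize}
By (i), a good multiset is a path separator. We prove by induction on $n$ that there is a good multiset of size at most $3.3n$. The case $n=0$ is trivial.

\medskip
\noindent\textbf{Case 1: $\delta(G)\le 6$.} Let $v$ be a vertex with neighbors $y_1,\ldots,y_k$, where $k\le 6$, and take a good multiset for $G-v$ of size at most $3.3(n-1)$. If $k=0$, add the one-vertex path $v$.

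Suppose that $k\ge1$. Any $j$ vertices of $G-v$ carry at least $2j$ ends, and these belong to at least $j$ members. By Hall's theorem there are distinct members $T_1,\ldots,T_k$ such that $T_i$ has an end at $y_i$. Extend each $T_i$ by the edge $y_iv$. Then add the paths $y_1vy_2,\ y_3vy_4,\ldots$, the last of them being the single edge $y_kv$ if $k$ is odd. At most three paths are added.

Each $y_i$ loses one end and gains one, and $v$ receives at least two, so (ii) holds. An old edge lies in at least two old members, whereas a new edge lies in only one old member, so (i) persists for old edges. The new edge $y_iv$ lies in $T_i$ and in one added path, and it is their only common edge. Hence the new multiset is good.

\medskip
\noindent\textbf{Case 2: $\delta(G)\ge 7$.} For an edge $e=uv$ write $D(e)=d(u)+d(v)$. Take expectations in (\ref{eq:budget}) and apply Lemma~\ref{lem:key} to both ends of each $f$. This gives
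$$ 1\ge \frac{5}{12}\sum_{f\ne e}D(f)\,p(e,f)^3 $$
for every edge $e$. Since $1/d(u)+1/d(v)\ge 4/D(e)$, we obtain
\begin{align*}
n=\sum_{e=uv}\left(\frac1{d(u)}+\frac1{d(v)}\right)
&\ge \frac53\sum_{e}\sum_{f\ne e}\frac{D(f)}{D(e)}\,p(e,f)^3\\
&=\frac53\sum_{\{e,f\}}\left(\frac{D(f)}{D(e)}+\frac{D(e)}{D(f)}\right)p(e,f)^3
\ge \frac{10}{3}\sum_{\{e,f\}}p(e,f)^3 .
\end{align*}
The last sum is the expected number of unordered pairs that are twins in each of three independent random placements. So there are three placements with at most $0.3n$ such pairs.

Take the $3n$ zigzags of these placements. They satisfy (ii), each edge lies in exactly six of them, and at most $0.3n$ pairs of edges lie in the same six. While such a pair exists, cut one of its six paths in two at a vertex between the two edges. After the cut, (ii) still holds and every edge still lies in exactly six paths. The chosen edges now have different sets of paths, and sets that were different remain different.

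After at most $0.3n$ cuts, distinct edges have distinct six-element sets of paths. None of these sets contains another, so (i) holds. The number of paths is at most $3.3n$.\eop

\subsection{Proof of Lemma~\ref{lem:zigzag}}
\label{sec:zigzag}

Let $(b,c,J)$ be the successor of $(a,b,I)$. When $J^*$ is traversed from $c$, the first neighbor of $b$ that we meet is $a$. So $(b,a,I^*)$ is the successor of $(c,b,J^*)$. It follows that a flag has at most one predecessor, and that reversing the flags of a chain and their order gives a chain. The arcs shrink strictly along a chain, so the chains are finite and partition the flags.

The arc of a flag contains every later vertex of its chain and none of the vertices spelled so far. Hence the chain spells a path, and no later edge crosses the edge of that flag. In particular, no chain is its own reverse.

For each vertex $b$, exactly two flags $(a,b,I)$ have no successor: the arc $I$ must run from $b$ to its first neighbor, either clockwise or counterclockwise. So exactly two chains finish at $b$. There are thus $2n$ chains and $n$ zigzags, and (a) holds.

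A path uses an edge at most once, so the four flags on $uv$ lie in four different chains. The reverses of $(v,u,I)$ and $(u,v,I)$ are the two flags on $uv$ with arc $I^*$. This proves (b).

For (c), suppose that $uv$ and $uw$ lie in the same two zigzags. These zigzags are spelled by the chains through $(v,u,I)$ and $(v,u,I^*)$. In both chains the vertex after $u$ must be $w$. Then $w\in I\cap I^*$, which is impossible.\eop

\subsection{Proof of Lemma~\ref{lem:key}}
\label{sec:key}

Write $e=uv$, $d=d(x)$, $p=p(e,f)$ and $\rho=\rho(e,f,y)$, and let $T$ be the event that $e$ and $f$ are twins. We may assume that $p>0$, so that $u,v,x,y$ are distinct by Lemma~\ref{lem:zigzag}(c). In Steps 1--4 we show that
\begin{equation}\label{eq:cdf}
\P(T\mbox{ and }\rho\le t)\le \frac{17}{12}\cdot\frac{1-(1-t)^d}{d}\qquad\mbox{for } 0\le t\le 1 .
\end{equation}
In Step 5 we integrate this bound.

Let $I$ be the side of $e$ that contains $x$. We order its closure from $u$ to $v$ and use interval notation for its subarcs.

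\medskip
\noindent\textbf{Step 1: Two walkers.} Let $U$ and $W$ be disjoint lists of distinct vertices, where $U$ begins with $u$ and $W$ begins with $v$. Two \textdef{walkers} move independently on $(U,W)$. The first has initially visited $v,u$ and stands at $u$. The second has visited $u,v$ and stands at $v$. A walker standing at a vertex $z$ of one list examines the other list in order, starting just after the last vertex it visited there, and moves to the first neighbor of $z$ that it finds. If it finds none, it \textdef{stops at} $z$. The following is immediate from this rule.
\begin{itemize}
\item[(M)] Appending vertices to the lists can only prolong a walk. If a walker stops in one list and vertices are appended to that list alone, its walk does not change.
\end{itemize}

We say that $(U,W)$ is \textdef{$(x,y)$-ready} if one walker stops at the last neighbor of $x$ in $W$ and the other stops at the last neighbor of $y$ in $U$. In particular, these neighbors must exist. Exchanging $x$ and $y$ defines \textdef{$(y,x)$-ready}.

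Whenever $u,x,y,v$ occur in this order along $I$, let $U_0$ list the vertices of $[u,x)$ starting from $u$, and let $W_0$ list the vertices of $(y,v]$ starting from $v$.

Suppose that this order occurs and that $T$ holds. The chains through $(v,u,I)$ and $(u,v,I)$ both go on to use $f$, and they do so with the arc $(x,y)$. They share no flag, so they traverse $f$ in opposite directions.

Consider the chain that spells $\ldots zxy\ldots$\,. Its arcs are nested and its vertices are distinct. Hence $z\in W_0$, and from $e$ up to $z$ the chain alternates between $U_0$ and $W_0$, making the same moves as the corresponding walker. The chain moves from $z$ to $x$, so $z$ has no further neighbor in $U_0$, and the walker stops at $z$. The chain then moves from $x$ to $y$, so $z$ is the last neighbor of $x$ in $W_0$. The symmetric argument applies to the other chain, and therefore $(U_0,W_0)$ is $(x,y)$-ready.

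The twin of $e$ that precedes $f$, or $e$ itself if there is none, occurs on the chain before $zx$. So its end in $W_0$ lies in $[z,v]$. We conclude that
\begin{equation}\label{eq:gap}
\mbox{the arc $(y,z)$ has length at most $\rho$ and contains no neighbor of $x$.}
\end{equation}

\medskip
\noindent\textbf{Step 2: A reflection.} Fix $t$. Let $A$ be the event that $u,x,y,v$ occur in this order along $I$ and that the arc $(x,y)$ has length at most $t$ and contains no neighbor of $x$. Define two subevents of $A$:
\begin{itemize}
\item[$B_1$:] $A$ holds, and $(U_0,W)$ is $(x,y)$-ready for some initial segment $W$ of $W_0$;
\item[$B_2$:] $A$ holds, and $(U,W_0)$ is $(y,x)$-ready for some initial segment $U$ of $U_0$.
\end{itemize}
The event in (\ref{eq:cdf}) is the union of the event $T_1$, in which the order along $I$ is $u,x,y,v$, and the event $T_2$, in which it is $u,y,x,v$. We claim that $\P(T_i)\le\P(B_i)$ for $i=1,2$.

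Define a map $\Phi$ on placements as follows. Let $U$ list the vertices of $[u,x)$ from $u$. For a vertex $c\in(x,v]$, let $W_c$ list the vertices of $[c,v]$ from $v$. Take the vertex $c$ closest to $v$ along $I$ for which $(U,W_c)$ is $(x,y)$-ready, and reflect all vertices of the open arc $(x,c)$ about the midpoint of that arc. If there is no such $c$, change nothing.

The choice of $c$ does not depend on how the vertices inside $(x,c)$ are arranged. Given $c$, the set of these vertices and the positions of all others, their positions are independent and uniform in $(x,c)$. So $\Phi$ is a measure-preserving involution.

Suppose that $T_1$ holds. By Step 1, $c$ exists and $W_c$ is an initial segment of $W_0$. On $(U_0,W_c)$ one walker stops in $W_c$, and by (M) it stops at the same vertex on $(U_0,W_0)$. Only one walker stops in $W_0$ on $(U_0,W_0)$, so this vertex is $z$. Hence $c\in(y,z]$. By (\ref{eq:gap}), the arc $(y,c)$ has length at most $t$ and contains no neighbor of $x$. The reflection turns this arc into the new arc $(x,y)$, and it leaves $U_0$ and $W_c$ unchanged. Thus $\Phi(T_1)\subseteq B_1$ and $\P(T_1)\le \P(B_1)$.

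For $T_2$, apply the same argument with the names $u$ and $v$ exchanged, and afterwards swap the positions of $x$ and $y$. The composite map is a measure-preserving bijection that sends $T_2$ into $B_2$. This proves the claim. Since $B_1\cup B_2\subseteq A$, we get
\begin{equation}\label{eq:union}
\P(T\mbox{ and }\rho\le t)\le \P(B_1)+\P(B_2)\le \P(A)+\P(B_1\cap B_2).
\end{equation}

\medskip
\noindent\textbf{Step 3: The overlap.} Let $Q$ be the event that $A$ holds and that, on $(U_0,W_0)$, no neighbor of $y$ comes after the stopping vertex of the first walker in the list containing that vertex. We first show that $B_1\cap B_2\subseteq Q$.

Assume $B_1\cap B_2$ and run the walkers on $(U_0,W_0)$. By $B_1$ and (M), one walker $\pi$ stops in $W_0$, and the other walker $\pi'$ visits the last neighbor of $y$ in $U_0$. By $B_2$ and (M), one walker stops in $U_0$, and the other visits the last neighbor of $y$ in $W_0$. The one stopping in $U_0$ must be $\pi'$. So each walker has visited the last neighbor of $y$ in the list where it stops, and $Q$ holds.

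Now condition on $A$, on the arc $(x,y)$ together with its ends, and on the set of vertices in that arc. Along the complementary arc from $x$ to $y$, the remaining vertices appear in a uniformly random order, subject only to $u$ preceding $v$. Let $k$ be the number of neighbors of $y$ among them, not counting $u$ and $v$. We claim that $Q$ has conditional probability
\begin{equation}\label{eq:Q}
\frac{2}{k+2}.
\end{equation}

Condition further on the set $R$ of entries of $U_0$ and $W_0$ other than $u$ and $v$. The pair $(U_0,W_0)$ is then uniform among its $(|R|+1)!$ possible values. Encode it by a permutation of $R\cup\{*\}$, where $*$ is a new symbol. First write the vertices in the order in which the first walker examines them. When it stops, write $*$. Then write, in order, the unexamined vertices, which are exactly those that follow the stopping vertex in its list.

The lists can be rebuilt from the permutation by replaying the walk. Each letter before $*$ is appended to the list opposite the walker's current vertex, and the walker moves to it if the two are adjacent. The letters after $*$ are appended to the list of the final vertex. So the encoding is a bijection, and the permutation is uniform.

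The event $Q$ says that no neighbor of $y$ follows $*$, which has probability $1/(|R\cap N(y)|+1)$. Given $R$, this is also the probability that $W_0\setminus\{v\}$ contains no neighbor of $y$. Averaging over $R$, we see that $Q$ is exactly as likely as the event that $v$ comes last, on the complementary arc, among $u$, $v$ and the $k$ neighbors of $y$. Given that $u$ precedes $v$, this has probability $2/(k+2)$, as claimed.

\medskip
\noindent\textbf{Step 4: Proof of (\ref{eq:cdf}).} On $A$, let $s$ be the length of $(x,y)$. There are two directions in which this arc can leave $x$. The set $(N(x)\cup\{u,v\})\setminus\{y\}$, which has at least $d-1$ elements, must avoid the arc. Then $u$ precedes $v$ on the complementary arc with probability $1/2$. So the distribution of $s$, restricted to $A$, has density at most $(1-s)^{d-1}$ on $[0,t]$.

As $d(y)\ge7$, we can fix in advance four neighbors of $y$ outside $\{x,u,v\}$. If $j$ of them lie in $(x,y)$, then $k\ge 4-j$, and so
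$$ \frac{2}{k+2}\le\frac{2}{6-j}\le\frac{2+j}{6}. $$
The last inequality is equivalent to $j(4-j)\ge0$. Given $A$ and $s$, each of the four vertices lies in $(x,y)$ with probability $0$ if it is adjacent to $x$, and with probability $s$ otherwise. By (\ref{eq:Q}), it follows that $\P(Q\mid A,s)\le (2+4s)/6$. Now (\ref{eq:union}) gives
$$ \P(T\mbox{ and }\rho\le t)\le\P(A)+\P(Q)\le\int_0^t\frac{4+2s}{3}\,(1-s)^{d-1}\,ds . $$
With the weight $(1-s)^{d-1}$, the mean of $s$ over $[0,t]$ is at most its mean over $[0,1]$, which is $1/(d+1)\le 1/8$. So the integral is at most $\frac{17}{12}\int_0^t(1-s)^{d-1}\,ds$, and this is (\ref{eq:cdf}).

\medskip
\noindent\textbf{Step 5: Integration.} Put $\kappa=17/12$ and $\theta=pd/\kappa$. Taking $t=1$ in (\ref{eq:cdf}) shows that $0<\theta\le1$. Let $\zeta=(1-\theta)^{1/7}$ and $t_0=7(1-\zeta)/d\le1$. For $0\le t\le t_0$, Bernoulli's inequality gives $(1-t)^{d/7}\ge 1-dt/7\ge0$. So by (\ref{eq:cdf}),
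$$ \P(\rho>t)\ge p-\frac{\kappa}{d}\left(1-(1-t)^d\right)\ge\frac{\kappa}{d}\left(\left(1-\frac{dt}{7}\right)^7-\zeta^7\right). $$
Integrating over $[0,t_0]$ yields
\begin{equation}\label{eq:L}
\E\,\rho\ge\frac{\kappa}{d^2}\,L(\theta),\qquad\mbox{where}\quad
L(\theta)=7\int_\zeta^1(r^7-\zeta^7)\,dr=\frac78\left(1-8\zeta^7+7\zeta^8\right).
\end{equation}

We have $L(0)=0$ and $L'(\theta)=7\left(1-(1-\theta)^{1/7}\right)$, and the power series of $L'$ has no constant term and no negative coefficient. Hence $h(\theta)=L(\theta)/\theta^3$ is a nonnegative combination of $\theta^{-1},1,\theta,\theta^2,\ldots$, so it is convex on $(0,1]$.

We bound $h$ by its tangent at $\theta_0=1-0.7^7=0.9176457$. At this point $L(\theta_0)=0.651613\ldots$ and $L'(\theta_0)=2.1$, which gives
$$ h(\theta_0)>0.843\qquad\mbox{and}\qquad -0.04<h'(\theta_0)=\frac{\theta_0L'(\theta_0)-3L(\theta_0)}{\theta_0^4}<0 . $$
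Therefore $h(\theta)\ge 0.843-0.04(1-\theta_0)>0.839$ on $(0,1]$. By (\ref{eq:L}),
$$ \E\,\rho\ge \frac{0.839\,\kappa\,\theta^3}{d^2}=0.839\cdot\frac{144}{289}\cdot d\,p^3>\frac{5}{12}\,d\,p^3 . $$
\eop

\begin{rem}
A sharper version of Lemma~\ref{lem:key} cannot by itself bring the constant below $25/8$. Let $G=K_n$ with $n$ odd, and number the vertices around the circle. Each zigzag consists of the edges $ij$ with $i+j$ in two consecutive residue classes modulo $n$. So every edge has $(n-3)/2$ twins, and $p(e,f)=1/(n-2)$ for all disjoint $e$ and $f$. Hence $\sum_{\{e,f\}}p(e,f)^3=(1/8+o(1))n$.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:bipartite}}

We may delete all isolated vertices. Place the two vertex classes of $G$ on disjoint arcs of the circle, and obtain a second placement by reversing the order of one class within its arc. Take the at most $2n$ zigzags of the two placements, so that every edge lies in exactly four paths.

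Two edges with a common vertex are twins in neither placement, by Lemma~\ref{lem:zigzag}(c). Two disjoint edges cross in one of the placements, and in that placement no zigzag contains both. So distinct edges have distinct four-element sets of paths. None of these sets contains another, and the zigzags form a path separator.\eop

\begin{thebibliography}{99}

\bibitem{BCMP} J.~Balogh, B.~Csaba, R.~R. Martin and A.~Pluh\'ar, On the path separation number of graphs, {\em Discrete Appl. Math.} 213 (2016), 26--33.

\bibitem{BBDNS} M.~Bonamy, F.~Botler, F.~Dross, T.~Naia and J.~Skokan, Separating the edges of a graph by a linear number of paths, {\em Adv. Comb.} (2023); arXiv:2301.08707.

\bibitem{CNY} D.~W. Cranston, J.~Noyman and G.~Yu, Separating path systems of size at most $7.75n$, arXiv:2610.07488 (2026).

\bibitem{FKKLN} V.~Falgas-Ravry, T.~Kittipassorn, D.~Kor\'andi, S.~Letzter and B.~Narayanan, Separating path systems, {\em J. Comb.} 5 (2014), 335--354.

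\bibitem{FHKMP} C.~G. Fernandes, C.~Hoppen, G.~Kontogeorgiou, G.~O. Mota and D.~Peng, Separating path systems for cubic graphs and for complete bipartite graphs, arXiv:2511.12781 (2025).

\bibitem{FMS} C.~G. Fernandes, G.~O. Mota and N.~Sanhueza-Matamala, Separating path systems in complete graphs, {\em Random Structures Algorithms} (2025); arXiv:2312.14879.

\bibitem{FJKMV} Z.~F\"uredi, T.~Jiang, A.~Kostochka, D.~Mubayi and J.~Verstra\"ete, Tight paths in convex geometric hypergraphs, {\em Adv. Comb.} (2020), Paper No.~1.

\bibitem{KS} G.~Kontogeorgiou and M.~Stein, Exact upper bounds for the minimum sizes of strong and weak separating path systems of cliques, arXiv:2403.08210 (2024).

\bibitem{Le} S.~Letzter, Separating path systems of almost linear size, {\em Trans. Amer. Math. Soc.} 377 (2024); arXiv:2211.07732.

\bibitem{Li} H.~Li, Perfect path double covers in every simple graph, {\em J. Graph Theory} 14 (1990), 645--650.

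\bibitem{LXY} X.-C. Liu, B.~Xu and X.~Yang, Strongly separating graph edges with $10n$ paths, arXiv:2609.08994 (2026).

\bibitem{R} A.~R\'enyi, On random generating elements of a finite Boolean algebra, {\em Acta Sci. Math. (Szeged)} 22 (1961), 75--81.

\end{thebibliography}

\end{document}
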